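# Testing homomorphism dualities: small counterexamples and a quasi-polynomial algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** HomDual is the problem of deciding whether two finite sets of relational structures form a homomorphism duality. Equivalently, it asks whether given labelled examples uniquely characterise a union of conjunctive queries. It was known to be NP-hard and in ExpTime. We show that a failed duality always has a counterexample of quadratic size, and that HomDual is in DP. For any fixed number of constants, we solve it in quasi-polynomial time on antichains of cores. It follows that, for any fixed number of constants, the problem is NP-complete under quasi-polynomial reductions.

## 1. The problem and the results

Consider finite relational structures with $k\ge 0$ constants, and write $A\to B$ if there is a homomorphism from $A$ to $B$. A pair $(\mathcal F,\mathcal D)$ of finite sets of structures is a **duality** if, for every finite $A$,

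$$t\to A\text{ for some }t\in\mathcal F\quad\Longleftrightarrow\quad A\not\to D\text{ for all }D\in\mathcal D.$$

Ten Cate and Koudijs [6] characterise modal formulas by constructing positive and negative examples that form a duality, in their case for weak simulations. For homomorphisms and unions of conjunctive queries (UCQs), the correspondence between characterisations and dualities is exact [1, 5]. We study how hard it is to *recognise* a duality.

> **HomDual.** Given a signature and a pair $(\mathcal F,\mathcal D)$, decide whether the pair is a duality.

### Previous results

The structure of dualities was determined by Nešetřil and Tardif [14] and by Foniok, Nešetřil and Tardif [10]. Larose, Loten and Tardif [13] showed that it is NP-complete to decide whether a given structure is the right-hand side of *some* duality.

Ten Cate, Dalmau, Funk and Lutz [5] proved that **HomDual is NP-hard, already for digraphs, and lies in ExpTime**. They left the gap open and classified three fitting problems for UCQs as equivalent to HomDual. To our knowledge these are the best previous bounds, also for $k=0$.

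The Boolean analogue is Dual, the problem of testing whether one hypergraph consists of the minimal transversals of another. Fredman and Khachiyan [11] solved it in quasi-polynomial time, and a better exponent has recently been announced [16]. Dualization is also quasi-polynomial over distributive lattices [8], but coNP-hard over general lattices [2].

### New results

Let $N$ be the input length. Call $(\mathcal F,\mathcal D)$ **reduced** if all its members are cores and there is no homomorphism between distinct members of $\mathcal F$, or between distinct members of $\mathcal D$. Recall that DP consists of the intersections of an NP language with a coNP language.

**Theorem A.** If $(\mathcal F,\mathcal D)$ is not a duality, some structure of size $O(N^2)$ violates the defining equivalence. HomDual is in DP, with the signature and $k$ part of the input.

**Theorem B.** Reduced instances of HomDual can be decided in deterministic time $N^{O((k+1)\log N)}$. Arbitrary instances can be decided in nondeterministic time $N^{O((k+1)\log N)}$. The arities of the relations need not be bounded.

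**Theorem C.** Dual reduces in polynomial time to reduced instances of HomDual over a fixed signature without constants.

Write HomDual$_k$ for the restriction to at most $k$ constants. The classical setting of [10, 14] is $k=0$.

**Corollary D.** Fix $k\ge0$.

1. HomDual$_k$ is NP-complete under quasi-polynomial-time many-one reductions.
2. Unless $\mathrm{coNP}\subseteq\mathrm{NTIME}(n^{O(\log n)})$, it is not coNP-hard under polynomial-time many-one reductions. In particular, it is then not hard for DP, PSpace or ExpTime.
3. If it is in NP, then unsatisfiability of $n$-variable 3CNF formulas is decidable in nondeterministic time $2^{O(n^{2/3}\log^{1/3}n)}$. If its reduced instances are solvable in polynomial time, the same bound holds deterministically.

Parts 1 and 2 follow from Theorem B, the Cook–Levin theorem and the known NP-hardness. Part 3 follows from Theorem C and the theorem of Kobayashi, Kurita and Wasa [12] that 3CNF unsatisfiability reduces to Dual in time $2^{O(n^{2/3}\log^{1/3}n)}$.

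For unbounded $k$ our upper bound is DP. We do not determine whether that version is DP-complete.

### The method

Hypergraph algorithms do not apply directly, because a tree can map to a union of structures without mapping to any of them. For example, with $x$ held fixed, $\{R(x,y),R(x',y),P(x')\}$ maps to $\{R(x,y)\}\cup\{P(x)\}$ but to neither part.

We read $\mathcal F$ as positive examples and $\mathcal D$ as negative examples, and search for a missing positive example $T$. Every strict weakening of $T$ maps to a negative example. We use these maps first to confine the search to a short list of building blocks, and then to assemble the blocks in logarithmically many halving steps.

The weakening we use is the gap and frontier construction of [14, 4]. The choice of a failing branch in Lemma 5 follows the dual construction of [15]. Halving by frequency with few nondeterministic bits comes from work on Dual [11, 7, 3].

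## 2. Preliminaries

Structures are finite and non-empty, and relations have positive arity. A *fact* is a tuple $R(a_1,\dots,a_r)$ that holds in the structure. An element is *named* if it interprets a constant. Different constants may name the same element.

Homomorphisms preserve facts and constants. Substructures contain the named elements and need not be induced. A *core* is a structure whose endomorphisms are all bijective. We write $A+B$ for the disjoint union with the interpretations of each constant identified.

The *size* of a structure is its number of elements plus the total length of its facts. We assume that $N\ge2$ bounds $k$, the sum of the arities, and the total size of the input structures.

Call $A$ **free** if no member of $\mathcal F$ maps to it, and an **obstruction** if it maps to no member of $\mathcal D$. Then $(\mathcal F,\mathcal D)$ is a duality exactly when every $D\in\mathcal D$ is free and no obstruction is free. A **minimal obstruction** is a core obstruction $T$ such that $T\to A$ for every obstruction $A\to T$.

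Taking cores and deleting redundant members makes any pair reduced. This changes neither the free structures nor the obstructions.

### Acyclic structures

The *incidence graph* joins each fact to its **unnamed** elements, with one edge per occurrence. A structure is **acyclic** (c-acyclic in [1, 4]) if this multigraph is a forest. In an acyclic structure:

- A **component** is the non-empty set of facts in a connected component of the incidence graph.
- For an unnamed element $a$ of a fact $f$, the **branch** $(a,f)$ is the set of facts reachable from $f$ without passing through $a$. Its *root* is $a$.
- A **limb** is a component or a branch.

We regard a set of facts as a structure on the elements occurring in it and the named elements.

Write $A\rightsquigarrow B$ if arc consistency succeeds. This means that there are non-empty lists $\Lambda(a)\subseteq B$, with $\Lambda(c^A)=\{c^B\}$ for each constant $c$, satisfying the following condition. For every fact $R(\bar a)$ of $A$, every $i$ and every $b\in\Lambda(a_i)$, there is a fact $R(\bar b)$ of $B$ with $b_i=b$ and $b_j\in\Lambda(a_j)$ for all $j$.

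**Lemma 1 (standard).** The relation $\rightsquigarrow$ is decidable in polynomial time, and $A\to B$ implies $A\rightsquigarrow B$. If $T$ is acyclic and $T\to A\rightsquigarrow B$, then $T\to B$.

*Proof.* The largest lists are found by repeated deletion. A homomorphism gives singleton lists. For the last claim, pull the lists back to $T$ and choose images fact by fact along each tree. ∎

Thus homomorphisms from an acyclic structure can be tested in polynomial time, even with some images prescribed. Its core can also be computed in polynomial time. Delete a fact whenever the structure maps to what remains, and finally delete redundant isolated elements.

We use two published results about structures without constants.

**Sparse incomparability** [9, Theorem 5]. If $A\not\to B$, then for every $m$ there is $A'\to A$ with $A'\not\to B$ whose incidence graph has no cycle of length at most $m$.

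**The dismantling test** [13]. A structure $B$ has *finite duality* if there is a bound $m$ such that every $A\not\to B$ has a substructure of size at most $m$ that does not map to $B$. An element $u$ is *dominated* by $v\ne u$ if replacing any one occurrence of $u$ in a fact by $v$ gives a fact. The test repeatedly deletes dominated off-diagonal elements of $B\times B$ and succeeds if only the diagonal remains. It takes polynomial time. Success implies finite duality, and the converse holds when $B$ is a core.

Let $D^+$ be $D$ with each constant $c$ replaced by the unary relation $P_c=\{c^D\}$. Call $D$ **tame** if $D^+$ passes the dismantling test.

The next two lemmas adapt known facts [10, 1] to our setting.

**Lemma 2.** Every minimal obstruction $T$ is acyclic.

*Proof.* If $\mathcal D$ is empty, then $T$ has no facts. Otherwise, for each $D\in\mathcal D$ we find $T_D\to T$ with $T_D\not\to D$ and with no incidence cycle of length at most the size of $T$.

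If the substructure induced by the named elements of $T$ does not map to $D$, use that substructure. If it does, introduce a relation symbol for each way of filling a proper subset of the positions of a relation symbol with named elements of $T$. Then $T\not\to D$ becomes a statement about two structures without constants, one on the unnamed elements of $T$ and one on all elements of $D$. Apply sparse incomparability and translate back.

The sum $T'$ of all the $T_D$ is an obstruction that maps to $T$. Hence $T\to T'\to T$. Since $T$ is a core, the first map is injective and sends unnamed elements to unnamed elements. So $T$ has no cycle. ∎

**Lemma 3.**

(a) In a reduced duality, every $t\in\mathcal F$ is acyclic and every $D\in\mathcal D$ is tame.

(b) If every $D\in\mathcal D$ is tame, then every obstruction receives a homomorphism from a minimal obstruction.

*Proof.* (a) If an obstruction $A$ maps to $t\in\mathcal F$, then $t'\to A\to t$ for some $t'\in\mathcal F$, and so $t'=t$. Thus $t$ is a minimal obstruction, and Lemma 2 applies.

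Now let $D\in\mathcal D$ and $B\not\to D^+$. Form $B^-$ by adding an element for each constant $c$, identifying it with all elements of $P_c$, and forgetting the relations $P_c$. Then $B^-\not\to D$. Since $\mathcal D$ is reduced, $B^-+D$ is an obstruction, so some $t\in\mathcal F$ maps to it.

Choose a substructure $B_0\subseteq B$ consisting of:

- a preimage of each fact of $B^-$ used by this map;
- an element of each non-empty intersection $P_c\cap P_{c'}$;
- all $P_c$-facts on the elements so chosen.

Then $t\to B_0^-+D$. As $D$ is free, $B_0\not\to D^+$. The size of $B_0$ is bounded independently of $B$. Hence the core $D^+$ has finite duality, and $D$ is tame.

(b) Applying finite duality to each $D^+$ shows that every obstruction contains an obstruction of bounded size. There are finitely many of these up to isomorphism. Among those that map to the given obstruction, choose one that is minimal under $\to$, and take its core. ∎

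## 3. Proof of Theorem A

### Small counterexamples

If some $D\in\mathcal D$ is not free, then $D$ is the required counterexample. So assume that all members of $\mathcal D$ are free, that the pair is reduced, and that $A$ is a free obstruction. We find a free obstruction of size $O(N^2)$.

**Case 1: no $A+D$ with $D\in\mathcal D$ is free.** For each $D$, choose a homomorphism from a member of $\mathcal F$ to $A+D$. Keep only the facts of $A$ used by these maps. This gives a free substructure $A_0$ of size $O(N^2)$ such that no $A_0+D$ is free. If $A_0\to D$, then $A_0+D\to D$, contradicting the freeness of $D$. So $A_0$ is an obstruction.

**Case 2: $A+D$ is free for some $D\in\mathcal D$.** Among the free obstructions $E$ admitting a homomorphism $\iota:D\to E$, choose one with the fewest elements. Since $\mathcal D$ is reduced, we have:

$(*)$ If $\iota(D)\subseteq E_0\subseteq E$ and $\rho:E_0\to D'\in\mathcal D$, then $D'=D$ and $\rho\iota$ is an automorphism.

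If $\iota$ is not injective, then $\iota(D)$ is an obstruction by $(*)$.

If $\iota$ is bijective, then $E$ has a fact outside $\iota(D)$, since $E\not\to D$. Let $E_0$ be $\iota(D)$ with this fact added. A map $\rho$ as in $(*)$ would be bijective, but $E_0$ has more facts than $D$. So $E_0$ is an obstruction.

Otherwise, pick an element $a\notin\iota(D)$. For each $d\in D$, the quotient $E/(a=\iota(d))$ is an obstruction with fewer elements that receives a map from $D$. It is therefore not free, and some $t_d\in\mathcal F$ maps to it.

Let $E_0$ consist of $\iota(D)$, the element $a$, and a preimage in $E$ of each fact used by these maps. Then $E_0$ has size $O(N^2)$, and $t_d\to E_0/(a=\iota(d))$ for every $d$.

Suppose $\rho$ is as in $(*)$. Then $\rho(a)=\rho\iota(d)$ for some $d$. So $\rho$ factors through the corresponding quotient and gives $t_d\to D$, a contradiction. Thus $E_0$ is an obstruction.

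In each subcase the obstruction is a substructure of $E$, so it is free.

### Membership in DP

Let $L_1$ contain the pairs for which there are sets $\mathcal F'$ and $\mathcal D'$, obtained by deleting members and replacing members by substructures, such that:

- the members of $\mathcal F'$ are acyclic and those of $\mathcal D'$ are tame;
- each member of $\mathcal F$ receives a map from a member of $\mathcal F'$, and vice versa;
- each member of $\mathcal D$ maps to a member of $\mathcal D'$.

Then $L_1$ is in NP. The primed pair has the same free structures and obstructions as the original pair.

Let $L_2$ contain the pairs for which every $D\in\mathcal D$ is free and no structure $A$ within the above size bound satisfies

$$t\not\rightsquigarrow A\ \text{ for all }t\in\mathcal F,\qquad A\not\rightsquigarrow D\ \text{ for all }D\in\mathcal D.\tag{1}$$

Then $L_2$ is in coNP.

Every duality is in $L_1$ by Lemma 3(a). It is in $L_2$ because a structure satisfying (1) is a free obstruction.

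Conversely, suppose a pair in $L_1\cap L_2$ is not a duality. It has a free obstruction $A$ within the size bound. If $t\rightsquigarrow A$ for some $t\in\mathcal F$, then Lemma 1 maps a member of $\mathcal F'$ to $A$, which is impossible. By Lemmas 2 and 3(b), some acyclic obstruction maps to $A$. Lemma 1 then gives $A\not\rightsquigarrow D$ for all $D\in\mathcal D$. So $A$ satisfies (1), a contradiction.

Hence HomDual equals $L_1\cap L_2$. ∎

## 4. Proof of Theorem B

**Proposition 4.** Suppose that the members of $\mathcal F$ are acyclic and those of $\mathcal D$ are free. There is a procedure that guesses $O((k+1)\log^2N)$ bits and runs in time $N^{O(k+\log N)}$, with the following property. If $T$ is a free minimal obstruction, then some run outputs a free structure $U$ with $T\to U$.

Theorem B follows from this proposition. Given a reduced pair, reject unless all members of $\mathcal F$ are acyclic and all members of $\mathcal D$ are free and tame. This takes polynomial time and is justified by Lemma 3(a). Then try all runs of the procedure. Reject if some output satisfies (1), and accept otherwise.

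Rejection is always correct. If a free obstruction exists, Lemmas 2 and 3(b) give a free acyclic minimal obstruction $T$. The corresponding output $U$ satisfies (1) by Lemma 1.

For an arbitrary pair, guess a certificate for $L_1$ and run the same test on $(\mathcal F',\mathcal D')$. Reducedness was needed only to justify rejecting inputs that fail acyclicity or tameness.

The rest of this section proves Proposition 4. The procedure does not know $T$; we describe the guesses of a successful run.

### 4.1 Normalisation

Guess which constants coincide in $T$, using $O(k\log N)$ bits. Discard the members of $\mathcal D$ that violate these equalities, and the members of $\mathcal F$ that satisfy any further equality. Impose the guessed equalities on the remaining members of $\mathcal F$, and keep one constant symbol per class.

This preserves acyclicity. For structures with exactly the guessed equalities, it also preserves freeness. The structure $T$ remains a minimal obstruction. We may therefore assume that **the constants are distinct in $T$ and in all members of $\mathcal F$**.

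If $T$ has no facts, output the named elements, or a single element if $k=0$. Otherwise every unnamed element of $T$ lies in a fact, because $T$ is a core.

### 4.2 Weakening one component

Fix a component $K$ of $T$. Define a structure $T_K$ whose elements are the following copies of elements of $T$:

- for each constant $c$, the named element $c$ and an unnamed twin $c'$;
- for each unnamed $a$ in $K$, a copy $a_f$ for every fact $f$ containing $a$;
- for every other element, a single copy.

A *lift* of a fact replaces each occurrence of an element, independently, by one of its copies. For $f\in K$, the *canonical lift* $f^*$ uses the named constants and the copies $a_f$. The facts of $T_K$ are all lifts of facts of $T$, except the canonical lifts.

The projection is a homomorphism $T_K\to T$. We claim that $T\not\to T_K$. Otherwise, since $T$ is a core, there is such a homomorphism sending each element to one of its own copies, say $a\mapsto a_{f(a)}$ in $K$.

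Start at any fact of $K$. While the current fact $f$ contains an unnamed $a$ with $f(a)\ne f$, move to $f(a)$. This walk in a finite tree never turns back, so it stops. The fact at which it stops is mapped to its canonical lift, a contradiction.

By the minimality of $T$, there is a homomorphism $\varphi:T_K\to D$ for some $D\in\mathcal D$. Fix one for each $K$, and put

$$d(a,f)=\varphi(a_f),\qquad \tilde c=\varphi(c').$$

For $f\in K$, define a map $\varphi_f$ on the unnamed elements of $T$. For $a$ in $K$, let $\varphi_f(a)=d(a,g)$, where $g$ is the first fact on the path from $a$ to $f$. Outside $K$, let $\varphi_f=\varphi$. These maps have three properties.

**(W1)** Let $g\ne f$ be a fact of $T$. Apply $\varphi_f$ to its unnamed elements, and replace each occurrence of a constant $c$ by either $c^D$ or $\tilde c$. The result is a fact of $D$.

Indeed, if $g\in K$, the element of $g$ nearest to $f$ is represented by a copy whose index is not $g$. So the lift is not canonical.

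**(W2)** The tuple $\varphi(f^*)$ is not a fact of $D$.

Otherwise (W1) would give $T\to D$.

**(W3)** Every fact of $T$ has at most $\ell=\log_2(N+1)$ occurrences of constants.

Let $f\in K$ have $m$ such occurrences. Replacing one constant in $f^*$ by its twin gives a fact of $T_K$. By (W2), $\tilde c\ne c^D$ for every $c$ in $f$. Replacing non-empty sets of occurrences therefore gives $2^m-1$ different facts of $D$.

Suppose elements $z$ are assigned non-empty sets $W(z)\subseteq D$. Call $R(z_1,\dots,z_r)$ **safe** if $R(w_1,\dots,w_r)$ is a fact of $D$ for all choices $w_i\in W(z_i)$. We always take $W(c)=\{c^D,\tilde c\}$ for constants.

**Lemma 5.** Let $S\subseteq K$ be a non-empty connected set of facts, and let $U$ contain $S$ as a substructure. For unnamed elements $a$ of $S$, put
$$W(a)=\{d(a,f): f\in S,\ a\text{ occurs in }f\}.$$
Suppose the other unnamed elements of $U$ can be assigned singletons so that every fact of $U$ outside $S$ is safe.

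If $h:A\to U$ and $A\not\to D$, then there is a homomorphism $s:S\to A$ with $hs=\mathrm{id}_S$.

*Proof.* Root the incidence tree of $S$ at a fact $f_0$. For a child fact $f$ of an element $a$, let $S_f$ consist of $f$ and all facts below it. Say that $S_f$ *has a section at* $x\in h^{-1}(a)$ if some $s:S_f\to A$ satisfies $hs=\mathrm{id}$ and $s(a)=x$.

For each $x$ whose image $a=h(x)$ is an unnamed element of $S$, choose a child fact $f_x$ of $a$ such that $S_{f_x}$ has no section at $x$. If there is none, let $f_x$ be the parent fact of $a$.

Define a map $\psi$ from $A$ to $D$ as follows:

- If $h(x)$ is an unnamed element of $S$, put $\psi(x)=d(h(x),f_x)$.
- If $h(x)$ is a constant $c$, put $\psi(x)=c^D$ when $x$ is named, and $\psi(x)=\tilde c$ otherwise.
- In all other cases, let $\psi(x)$ be the unique member of $W(h(x))$.

This map preserves constants, so it fails to preserve some fact $e$ of $A$. Since $\psi(x)\in W(h(x))$ for all $x$, the fact $f=h(e)$ is not safe. Hence $f\in S$.

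The tuple $\psi(e)$ is the image under $\varphi$ of a lift of $f$, and this lift must be canonical. So $e$ has constants wherever $f$ does, and $f_x=f$ for all its other elements $x$.

If $x$ in $e$ lies over a child element of $f$, then $f_x$ is the parent fact of $h(x)$. Hence every $S_g$ with $g$ a child of $h(x)$ has a section at $x$. Together with $f\mapsto e$, these give a section of $f$ and everything below it.

If $f\ne f_0$, this contradicts $f_x=f$ for the element $x$ of $e$ lying over the parent of $f$. Thus $f=f_0$, and we have the required section of $S$. ∎

### 4.3 A short list of building blocks

For any $D\in\mathcal D$ and any choice of elements $\tilde c\in D$, define a structure $\tilde D$. It consists of the elements $z$ of $D$, now all unnamed and with $W(z)=\{z\}$, together with new distinct named elements. Its facts are the safe tuples with at most $\ell$ occurrences of constants.

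Each such tuple comes from a fact of $D$ by changing at most $\ell$ entries to constants. So $\tilde D$ can be constructed in time $N^{O(\log N)}$.

Let $H\subseteq K$ be a limb of $T$, and use the $\tilde D$ belonging to $K$. Put $\hat H=H+\tilde D$. If $H$ is a branch $(a,f)$, also identify $a$ with $d(a,f)$. If $H$ is a component, let $f$ be any of its facts.

The identity on $H$, together with $\varphi_f$ elsewhere, gives

$$T\to\hat H\tag{2}$$

by (W1) and (W3). No fact of $H$ is in $\tilde D$: either it contains an element outside $\tilde D$, or it is $f$ and is unsafe by (W2). Lemma 5 applies with $S=H$ and $U=\hat H$.

We now construct a list $\mathcal V$ from the input alone.

1. For every $t\in\mathcal F$ and every possible $\tilde D$, form $t+\tilde D$. Also form every structure obtained from it by identifying one unnamed element of $t$ with one element $z$ of $D$.
2. Compute the core of each structure *relative to* $\tilde D$, meaning its core when all elements of $\tilde D$ are treated as named. With these elements named, the structure is acyclic, so Lemma 1 applies.
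3. Take the facts of this core that are outside $\tilde D$. If no identification was made, list them if they form a component. Otherwise list them, with root $z$, if they form a branch at $z$.
4. Also list each single fact with pairwise distinct unnamed arguments, both unrooted and rooted at each position.

The list has $N^{O(k+1)}$ members. Each is acyclic and has size $O(N)$. Call a limb **listed** if it is isomorphic to a member of $\mathcal V$, respecting roots.

**Lemma 6.** If a limb $H$ of $T$ is not listed, then $\hat H$ is free.

*Proof.* Suppose $h:t\to\hat H$ with $t\in\mathcal F$. Since $t\not\to D$, Lemma 5 gives a section $s:H\to t$. Let $\hat t=t+\tilde D$, with $s(a)$ identified with $d(a,f)$ if $H$ is the branch $(a,f)$. The maps $s$ and $h$ extend to homomorphisms in both directions between $\hat H$ and $\hat t$ that fix $\tilde D$ pointwise.

By (2), $\hat H\not\to D$. Applying Lemma 5 with $A=\hat H$ shows that the image of every endomorphism of $\hat H$ contains $H$. An endomorphism that fixes $\tilde D$ pointwise is therefore bijective.

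Thus $\hat H$ is the core of $\hat t$ relative to $\tilde D$. By uniqueness of cores, $H$ is listed. ∎

### 4.4 The search space

We next construct the following data, guessing $O((k+1)\log^2N)$ bits:

- a *base* $Z$, with a set $P$ of elements called *ports* that includes the named elements;
- a set $\mathcal X$ of $N^{O(k+1)}$ acyclic *parts*, which meet $Z$ and one another only in ports;
- a set $\mathcal Q$ of at most $N$ *tests*, each a copy of a member of $\mathcal F$ that contains the ports.

For $\mathcal U\subseteq\mathcal X$, let $Z[\mathcal U]$ be the union of $Z$ and the parts in $\mathcal U$. Write $\to_P$ for a homomorphism that fixes the ports in its domain. The data will satisfy two conditions.

**(S1)** There is $\Gamma\subseteq\mathcal X$ such that $Z[\Gamma]$ is free and $T\to Z[\Gamma]$.

**(S2)** Each member of $\Gamma$ has a *hint* of $O((k+1)\log N)$ bits. From any $G\subseteq\Gamma$ and its hints, we can compute a set $\mathcal X_G$ with $\Gamma\subseteq\mathcal X_G\subseteq\mathcal X$ and the following property. If $\Gamma\subseteq\mathcal U\subseteq\mathcal X_G$ and $Z[\mathcal U]$ is not free, then some test $q$ satisfies

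$$q\to_P Z[\mathcal U]\qquad\text{and}\qquad v\to_P q\ \text{ for all }v\in G.\tag{3}$$

Guess which of the two cases below holds. In both, distinct limbs used to form $\Gamma$ give distinct parts, because $T$ is a core.

**Case I: every limb of $T$ is listed.**

Let $Z$ and $P$ consist of the named elements, with no facts. This base is empty when $k=0$. The parts are copies of the unrooted members of $\mathcal V$, and the tests are the members of $\mathcal F$. Let $\Gamma$ consist of the components of $T$. Then $Z[\Gamma]=T$, which gives (S1).

The hint for $K\in\Gamma$ specifies its $D$ and the elements $\tilde c$, and hence its structure $\tilde D_K$. Let $\mathcal X_G$ contain the parts $v$ such that, for every $K\in G$, either $v=K$ or $v\to\tilde D_K$. By (W1) and (W3), this set contains $\Gamma$.

If $\mathcal U\subseteq\mathcal X_G$, then $Z[\mathcal U]\to\hat K$ for every $K\in G$. So if $t\in\mathcal F$ maps to $Z[\mathcal U]$, Lemma 5 gives $K\to t$ for every $K\in G$. This proves (S2).

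**Case II: some limb is not listed.**

Choose an unlisted limb $H$ with the fewest facts. Either $H$ is a branch $(a,f)$, or it is a component and $f$ is any of its facts. In the second case, ignore references to $a$ below.

Let $Z$ be the substructure of $\hat H$ consisting of $\tilde D$ and $f$. The ports are the constants and the elements of $f$.

Guess $D$, the elements $\tilde c$, the relation symbol of $f$, the position of $a$, and the positions and names of the at most $\ell$ constants in $f$.

Also guess $\varphi(f^*)$, which supplies all the values $d(b,f)$. This needs only $O(\log N)$ bits. Indeed, since $H$ is not listed, step 4 shows that $f$ contains a constant or an element lying in another fact. So some non-canonical lift differs from $f^*$ in one position. Thus $\varphi(f^*)$ is a fact of $D$ with one entry changed.

For each unnamed port $b\ne a$, take as parts copies of all rooted members of $\mathcal V$, with root $b$. The tests are the structures obtained from some $t\in\mathcal F$ by bijectively renaming the unnamed elements of one fact so that it becomes $f$.

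Let $\Gamma$ consist of the branches $(b,g)$ of $T$ with $b\ne a$ an unnamed port and $g\ne f$. These are smaller than $H$, so they are listed. We have $Z[\Gamma]=\hat H$. Now (2) and Lemma 6 give (S1).

The hint for $(b,g)$ is $d(b,g)$. Given $G$, let $W(b)$ consist of $d(b,f)$ and the hints of the members of $G$ rooted at $b$. Let $\mathcal X_G$ contain $G$ and every part whose non-port elements can be assigned singletons making all its facts safe.

This condition can be tested in polynomial time for each part. Each fact has at most $N$ safe assignments, which can be read off from the facts of $D$, and the resulting constraints form a tree.

Every $(b,g)\in\Gamma\setminus G$ passes the test with the assignment $\varphi_f$. The fact $g$ is safe because every value in $W(b)$ comes from a copy $b_{g'}$ with $g'\ne g$. Its other facts are safe by (W1).

Finally, let $\Gamma\subseteq\mathcal U\subseteq\mathcal X_G$, and suppose $t\in\mathcal F$ maps to $Z[\mathcal U]$. Apply Lemma 5 with $S=\{f\}\cup\bigcup G$ and $U=Z[\mathcal U]$. It gives a section $s:S\to t$. Renaming $s(f)$ as $f$ gives a test satisfying (3). This proves (S2).

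### 4.5 Halving

A *probe* is either a component of a member of $\mathcal F$, or a branch of a member of $\mathcal F$ together with a port. It *holds* in a structure if the limb maps to that structure, with the root of a branch sent to the specified port. We compare probes by their numbers of facts. There are polynomially many probes.

The procedure maintains sets $G,\mathcal U\subseteq\mathcal X$ and $L\subseteq\mathcal Q$ with this invariant:

> $G\subseteq\Gamma\subseteq\mathcal U\subseteq\mathcal X_G$, and every test satisfying (3) belongs to $L$.

Initially $G=\varnothing$, $\mathcal U=\mathcal X_\varnothing$ and $L=\mathcal Q$. Whenever $L$ is empty, output $Z[\mathcal U]$. It is free by (S2) and receives a map from $T$ by (S1).

While $L$ is non-empty, compute

$$\mathcal M=\{v\in\mathcal U:\ v\to_P q\text{ for more than half of the }q\in L\}.$$

Guess which of the following three alternatives holds.

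**(a) $\Gamma\not\subseteq\mathcal M$.** Guess $v\in\Gamma\setminus\mathcal M$ and its hint. Add $v$ to $G$ and intersect $\mathcal U$ with the new $\mathcal X_G$. Keep in $L$ only the tests $q$ with $v\to_P q$. The invariant is preserved, and at most half of $L$ remains.

**(b) $\Gamma\subseteq\mathcal M$ and $Z[\mathcal M]$ is free.** Output $Z[\mathcal M]$.

**(c) $\Gamma\subseteq\mathcal M$ and $Z[\mathcal M]$ is not free.** Since $Z[\Gamma]$ is free, some probe holds in $Z[\mathcal M]$ but not in $Z[\Gamma]$. Guess a smallest such probe $\pi$.

Let $Y$ consist of $Z$ together with fresh copies, attached at the ports, of all smaller probes that hold in $Z[\mathcal M]$. By the choice of $\pi$, we have $Y\to_P Z[\Gamma]$. Call $v\in\mathcal M$ *bad* if $\pi$ holds in $Y\cup v$. Both $Y$ and the set of bad parts can be computed without knowing $\Gamma$.

**Claim.** Let $\Gamma\subseteq\mathcal U'\subseteq\mathcal M$.

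(i) If $v\to_P Z[\mathcal U']$ for some bad $v$, then $\pi$ holds in $Z[\mathcal U']$.

(ii) If $\pi$ holds in $Z[\mathcal U']$, then $\mathcal U'$ contains a bad part.

*Proof.* Statement (i) follows from $Y\cup v\to_P Z[\mathcal U']$.

For (ii), let $h$ witness that $\pi$ holds. Start at the fact of $\pi$ containing its root, or at any fact if $\pi$ is a component. Let $\pi_0$ be the set of facts of $\pi$ reachable from there through elements that $h$ does not send to ports. The base and the parts meet only in ports. Hence $h(\pi_0)$ lies in $Z$ or in a single part $v\in\mathcal U'$.

The rest of $\pi$ consists of branches attached at elements that $h$ sends to ports. These give smaller probes that hold in $Z[\mathcal M]$, and therefore in $Y$. By acyclicity, we can remap them into $Y$ independently.

So $\pi$ holds in $Y$ or in $Y\cup v$. The first is impossible because $Y\to_P Z[\Gamma]$. Thus $v$ is bad. ∎

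By (i), no member of $\Gamma$ is bad. By (ii), $\mathcal M$ contains a bad part $v_0$. Replace $\mathcal U$ by the set of parts in $\mathcal M$ that are not bad.

By (ii), $\pi$ fails in the new $Z[\mathcal U]$. By (i), $v_0\not\to_P Z[\mathcal U]$. Thus no test $q$ with $v_0\to_P q$ satisfies (3), and we delete all such tests from $L$. The invariant is preserved. Since $v_0\in\mathcal M$, more than half of $L$ is deleted.

Each round either stops or halves $L$, so there are at most $\log_2N+1$ rounds. Each guesses $O((k+1)\log N)$ bits. Every homomorphism test has an acyclic source and involves structures of size $N^{O(k+\log N)}$. Runs with inconsistent guesses, or with too many rounds, are abandoned.

This proves Proposition 4 and Theorem B. ∎

## 5. Proof of Theorem C

Let $\mathcal H$ and $\mathcal L$ be hypergraphs on $[n]=\{1,\dots,n\}$. We may assume that each is an antichain of non-empty sets. Then $\mathcal L$ consists of the minimal transversals of $\mathcal H$ exactly when

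$$\text{for all }X\subseteq[n]:\quad X\text{ contains an edge of }\mathcal H\iff X\text{ meets every member of }\mathcal L.\tag{4}$$

Use a binary relation $E$ and unary relations Start and Mark. An element *has level $i$* if a directed walk of length $i$ leads to it from a Start element.

Each statement below is equivalent to receiving a homomorphism from a labelled oriented path of size $O(n)$:

- $V_{ij}$, for $0\le i<j\le n$: some element has both level $i$ and level $j$.
- $V$: some element has level $n+1$.
- $M_i$, for $i\in[n]$: some marked element has level $i$.

Use the same names for these paths. Let $\mathcal F$ contain $V$, all the $V_{ij}$, and the disjoint union $\bigsqcup_{i\in e}M_i$ for each $e\in\mathcal H$.

For $\sigma\in\mathcal L$, let $D_\sigma$ have elements $0,\dots,n,*$. Its arcs are $(i,i+1)$ for $0\le i<n$ and $(*,x)$ for every $x$. Its only Start element is $0$, and exactly the elements outside $\sigma$ are marked. Put $\mathcal D=\{D_\sigma:\sigma\in\mathcal L\}$.

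Call $A$ *levelled* if neither $V$ nor any $V_{ij}$ maps to it, and put $X(A)=\{i:M_i\to A\}$. We claim that

$$A\to D_\sigma\iff A\text{ is levelled and }X(A)\cap\sigma=\varnothing.$$

Any homomorphism must send an element of level $i$ to $i$, which proves necessity. For sufficiency, send each element to its level, or to $*$ if it has none.

Every $X\subseteq[n]$ equals $X(A)$ for a levelled $A$: take the disjoint union of an isolated element and the $M_i$ with $i\in X$. Hence $(\mathcal F,\mathcal D)$ is a duality exactly when (4) holds.

Each $D_\sigma$ is a core, since levels fix $0,\dots,n$ and $*$ has the only loop. Moreover, $D_\sigma\to D_{\sigma'}$ holds exactly when $\sigma'\subseteq\sigma$. So $\mathcal D$ is reduced. The members of $\mathcal F$ are acyclic, so $\mathcal F$ can be reduced in polynomial time by Lemma 1. ∎

## 6. Characterising queries by examples

Let $E^+$ and $E^-$ be finite sets of positive and negative examples. Identify a $k$-ary UCQ $q$ with the set of canonical structures of its disjuncts. The following equivalences are proved in [5], building on [1]:

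- A unique fitting UCQ exists exactly when $(E^+,E^-)$ is a duality.
- The query $q$ is the unique fitting UCQ exactly when it fits and $(E^+,E^-)$ is a duality.
- The query $q$ is a most-general fitting UCQ exactly when it fits and $(q,E^-)$ is a duality.

**Corollary E.** All three problems are in DP. For each fixed query arity, they are in $\mathrm{NTIME}(N^{O(\log N)})$.

*Proof.* Given the relevant duality, fitting is an NP condition. In the second problem it says that $q$ is equivalent to the union of the positive examples. In the third it says that $q$ holds on every positive example. So it suffices to apply Theorems A and B, after accounting for one convention.

In [5], examples are *active*: every named element occurs in a fact. For each non-empty set $C$ of constants, let $I_C$ have an isolated element interpreting $C$, and a second element carrying all loops and interpreting the other constants. A structure is inactive exactly when it maps to some $I_C$.

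Thus a pair of sets of active structures is a duality among active structures exactly when adding all the $I_C$ to $\mathcal D$ gives an unrestricted duality. For fixed $k$, this is a polynomial-time reduction, and Theorem B applies.

For unbounded $k$, repeat Section 3 with $A$ required to be active. In Case 1, keep one additional fact for each constant. In Case 2, all the structures are active because they receive a map from $D$. Membership in $L_1$ follows by applying Lemma 3(a) after reducing the enlarged pair, since no active $D$ maps to any $I_C$. ∎
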